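\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,geometry}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{An entropy formula for the number of spanning subgraphs of a dense digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ and $G$ be (di)graphs on $n$ vertices and let $h(H,G)$ be the largest entropy of a random homomorphism from $H$ to $G$ that uses every vertex of $G$ once in expectation. We prove that $G$ contains $|\Aut(H)|^{-1}e^{h(H,G)-n+o(n)}$ copies of $H$ if $H$ is sparse and has small separators and $G$ has large minimum semidegree. This covers oriented trees with maximum degree $(\log n)^{o(1)}$ in digraphs with minimum semidegree $(\frac12+o(1))n$. Under stronger conditions on $G$, it also covers planar graphs with such degrees and all bounded degree graphs of sublinear bandwidth. Cuckler and Kahn obtained a formula of this kind for Hamilton cycles and perfect matchings. Joos and Schrodt conjectured that the formula for Hamilton cycles also holds for trees, which we disprove. Our degree bound for trees is optimal: for maximum degree $(\log n)^\gamma$ the formula fails, and it is NP-hard to approximate the number of copies within a factor $e^{cn}$ for some $c=c(\gamma)>0$.
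\end{abstract}

\maketitle

\section{Introduction}

Many central results in extremal graph theory state that a graph with large minimum degree contains a given spanning subgraph. Examples are Dirac's theorem for Hamilton cycles, the theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi for trees~\cite{KSS} and the bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST}. In each case one would like to know the number of copies.

For Hamilton cycles, Cuckler and Kahn determined this number up to a subexponential factor. A \emph{perfect fractional matching} of a digraph $G$ is a function $\mathbf x\colon E(G)\to\mathbb R_{\geq0}$ such that the out-edges and the in-edges of every vertex each have total weight~$1$. Let $h(G)$ be the maximum of $-\sum_e\mathbf x_e\log\mathbf x_e$ over all such $\mathbf x$. All logarithms in this paper are natural, and we identify a graph $G$ with the digraph that contains each of its edges in both directions.

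\begin{theorem}[Cuckler and Kahn~\cite{CK1,CK2}]\label{thm:CK}
A graph $G$ on $n$ vertices with $\delta(G)\geq\frac n2$ has $e^{h(G)-n+o(n)}$ Hamilton cycles.
\end{theorem}

Joos and Schrodt extended the lower bound to trees. We write $\delta^0(G)$ for the smallest in- or out-degree in $G$, and $\emb(H,G)$ for the number of embeddings (injective homomorphisms) of $H$ into $G$. Thus $G$ contains $|\Aut(H)|^{-1}\emb(H,G)$ copies of $H$.

\begin{theorem}[Joos and Schrodt~\cite{JS}]\label{thm:JS}
If $G$ is a digraph on $n$ vertices with $\delta^0(G)\geq(\frac12+o(1))n$ and $T$ is an oriented tree on $n$ vertices with $\Delta(T)\leq e^{o(\sqrt{\log n})}$, then $\emb(T,G)\geq e^{h(G)-n-o(n)}$.
\end{theorem}

They conjectured that this bound is always attained. For regular graphs this follows from a recent upper bound of Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang~\cite{BBKW}. In hypergraphs, entropy bounds are known for perfect matchings~\cite{KSW} and Hamilton cycles~\cite{JX}. For various other spanning structures there are lower bounds of the form $c^nn!$ with an unspecified constant $c$; see for example~\cite{KMP,MP,PSSS}. We are not aware of an earlier result that gives the correct exponential rate for all bounded degree trees in irregular graphs, or for a general class of spanning graphs.

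In this paper we determine this rate. It turns out that the conjecture is false, even for trees with maximum degree~$3$ (Proposition~\ref{prop:comb}), and that the answer depends on both graphs. Suppose $H$ and $G$ have $n$ vertices each. A random map $\ph\colon V(H)\to V(G)$ is \emph{balanced} if $\sum_{v\in V(H)}\pr[\ph(v)=x]=1$ for all $x\in V(G)$. A \emph{fractional embedding} is a balanced random homomorphism. Writing $\Ent$ for the Shannon entropy, we define
\[
 h(H,G):=\max\{\Ent(\ph)\mid \ph\text{ is a fractional embedding of $H$ into $G$}\}.
\]

\begin{theorem}\label{thm:trees}
Suppose $\frac1n\ll\gamma\ll\eps$. Let $G$ be a digraph on $n$ vertices with $\delta^0(G)\geq(\frac12+\eps)n$ and let $T$ be an oriented tree on $n$ vertices with $\Delta(T)\leq(\log n)^\gamma$. Then
\[
 \log\emb(T,G)=h(T,G)-n\pm\eps n.
\]
Moreover, $\emb(T,G)$ can be approximated within a factor $e^{\eps n}$ in deterministic polynomial time.
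\end{theorem}

The random trees in~\cite{JS}, started at a uniformly random vertex, are fractional embeddings and show that $h(T,G)\geq\log n+\frac{n-1}nh(G)$. If $G$ is regular, then equality holds, since a uniformly random homomorphism is balanced. Hence, in our range of degrees, Theorem~\ref{thm:trees} recovers Theorem~\ref{thm:JS} and confirms the conjecture for regular digraphs.

The bound on $\Delta(T)$ is more restrictive than that in Theorem~\ref{thm:JS}, but it is best possible. Beyond it there is no efficiently computable formula at all, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:sharp}
For every $\gamma>0$ there is $c>0$ such that the following holds for the class of pairs of a tree $T$ and a graph $G$, both on $n$ vertices, with $\Delta(T)\leq(\log n)^\gamma$ and $\delta(G)\geq0.53n$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item For infinitely many $n$, there is a pair with $h(T,G)>0$ and $\emb(T,G)\leq e^{h(T,G)-n-cn}$.
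\item It is NP-hard to approximate $\emb(T,G)$ within a factor $e^{cn}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:trees} is a special case of a much more general statement. We say that a graph on $n$ vertices is \emph{$t$-separable} if we can delete at most $n/t$ edges so that every component has at most $n/e^t$ vertices. It is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Suppose $\frac1t\ll\gamma\ll\eps,\frac1d$ and $n\geq e^{t^2}$. Let $H$ be a $t$-separable oriented graph on $n$ vertices with $\Delta(H)\leq t^\gamma$ and let $G$ be a digraph on $n$ vertices. Suppose that
\begin{enumerate}[label=\normalfont(\alph*)]
\item $H$ is $d$-degenerate and $\delta^0(G)\geq(1-\frac1{2d}+\eps)n$, or
\item $\Delta(H)\leq d$ and $\delta^0(G)\geq(1-\frac1{d+1}+\eps)n$.
\end{enumerate}
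Then $\log\emb(H,G)=h(H,G)-n\pm\eps n$.
\end{theorem}

The undirected version follows by orienting $H$ arbitrarily. We record two consequences.

\begin{cor}\label{cor:classes}
Fix $d\in\mathbb N$ and $\eps>0$. Graphs $H$ and $G$ on $n$ vertices satisfy $\emb(H,G)=e^{h(H,G)-n+o(n)}$ in each of the following cases.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $H$ has bandwidth $o(n)$, $\Delta(H)\leq d$ and $\delta(G)\geq(\frac d{d+1}+\eps)n$.
\item $H$ is $d$-degenerate and excludes a fixed minor, $\Delta(H)\leq(\log n)^{o(1)}$ and $\delta(G)\geq(1-\frac1{2d}+\eps)n$.
\end{enumerate}
\end{cor}

For example, (ii) applies to planar graphs if $\delta(G)\geq(\frac9{10}+\eps)n$. The minimum degrees in Theorem~\ref{thm:trees} and in~(i) are asymptotically those needed to guarantee a single copy, as paths and $K_{d+1}$-factors show. We do not claim this for~(ii) when $d\geq2$.

Section~\ref{sec:sketch} describes our method and Section~\ref{sec:prelim} collects notation and tools. In Section~\ref{sec:weighted} we prove a weighted form of our formula that holds for every $G$, and in Section~\ref{sec:fractional} we bound the entropy from below. Section~\ref{sec:counting} contains the proof of Theorem~\ref{thm:main} and its consequences, and Section~\ref{sec:examples} contains the constructions.

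\section{Proof Sketch}\label{sec:sketch}

We first allow edges of $H$ to be mapped to non-edges of $G$, at the price of a factor $e^{-\beta}$ each. The entropy maximiser for this relaxed problem is a Gibbs measure under which every vertex of $H$ is almost uniformly spread, even given all other vertices. We show that it yields a bijection with probability $e^{-n+o(n)}$. For the upper bound we expose the vertices in a random order, as in~\cite{Rad,CK2}.

For the lower bound we cut $H$ into small components and embed them one at a time. Cuckler and Kahn, and Joos and Schrodt, also proceed piece by piece and show that the used vertices look random. We need no such property. Instead, we show that deleting a component of order $a$ from $H$ and \emph{any} $a$ vertices from $G$ costs about $a$ more than the Lagrange multipliers predict (Lemma~\ref{lem:delete}). This induction is modelled on Gurvits's proof of the van der Waerden bound~\cite{Gur}. By convex duality, $e^{h(H,G)}$ is the capacity, in his sense, of the generating polynomial of homomorphisms from $H$ to $G$. We do not use stability of this polynomial.

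This gives the right number of bijections that violate few edges, and it remains to turn them into embeddings without losing entropy. We move each offending vertex to a random vertex of a reservoir. This may violate further edges, but the minimum degree makes the errors die out geometrically. The last vertices are inserted by switchings, which adapt the absorbers of Kathapurkar and Montgomery~\cite{KM}. Finally, applying the resulting lower bound to a blow-up of $G$ shows that the relaxed entropy is close to $h(H,G)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $a=b\pm c$ for $|a-b|\leq c$. A statement holds for $\alpha\ll\beta$ if it holds whenever $\alpha>0$ is sufficiently small in terms of $\beta$. In longer hierarchies the constants are chosen from right to left.

Digraphs have no loops but may contain antiparallel edges. Oriented graphs contain neither. For an oriented graph, degrees, neighbours, distances and components refer to the underlying graph. Until Section~\ref{sec:examples}, $H$ is an oriented graph with vertex set $V$ and $G$ is a digraph with vertex set $U$, where $|V|=|U|=n$. Given a map $\ph$ from a subset of $V$ to $U$, an edge $uv$ of $H$ within this subset is \emph{broken} if $\ph(u)\ph(v)\notin E(G)$. Let $b(\ph)$ be the number of broken edges.

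\subsection{Entropy}
For distributions $p,q$ on a finite set, let $\KL(p\|q):=\sum_ip_i\log(p_i/q_i)$. We also use this notation with a random variable in place of its distribution. Recall that $0\leq\KL(p\|q)\leq\sum_i(p_i-q_i)^2/q_i$, that $\KL$ satisfies a chain rule, and that it does not increase when the same random operation is applied to $p$ and $q$.

\subsection{Hoeffding's inequality}
\begin{lemma}[\cite{Hoe}]\label{lem:hoeffding}
Let $X$ be the sum of $m$ random numbers in an interval of length $c$ that are either independent or sampled uniformly without replacement from a finite multiset. Then, for $s>0$, each of the events $X\geq\ex X+s$ and $X\leq\ex X-s$ has probability at most $\exp(-2s^2/(mc^2))$.
\end{lemma}

\section{Bijections with few broken edges}\label{sec:weighted}

In this section $G$ is arbitrary. We fix $\beta,\Delta\geq1$ with $\Delta(H)\leq\Delta$ and set $B:=e^{2\beta\Delta}$. Note that $B\geq2\Delta+2$. Define
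\[
 Z_\beta(H,G):=\sum_{\ph\colon V\to U\text{ bijective}}e^{-\beta b(\ph)},\qquad
 h_\beta(H,G):=\max_{\ph\text{ balanced}}\big(\Ent(\ph)-\beta\,\ex b(\ph)\big).
\]
Clearly $\emb(H,G)\leq Z_\beta(H,G)$ and $h(H,G)\leq h_\beta(H,G)\leq n\log n$. Deleting edges from $H$ does not decrease $h_\beta$. Our aim is to show that $\log Z_\beta$ is close to $h_\beta-n$.

Let $\lambda\in\mathbb R_{>0}^U$. For $A\subseteq U$ and a map $\ph$ into $U$, write $\lambda^A:=\prod_{x\in A}\lambda_x$ and $\lambda^\ph:=\prod_v\lambda_{\ph(v)}$. If $C\subseteq V$ is a union of components of $H$, let
\[
 P_C:=\sum_{\ph\colon C\to U}e^{-\beta b(\ph)}\lambda^\ph .
\]
Let $P:=P_V$ and let $\pi$ be the distribution on maps $V\to U$ given by $\pi(\ph):=e^{-\beta b(\ph)}\lambda^\ph/P$. Under~$\pi$, distinct components of $H$ are independent. Every balanced $\psi$ satisfies $\ex\log\lambda^\psi=\log\lambda^U$ and hence
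\begin{equation}\label{eq:gibbs}
 \Ent(\psi)-\beta\,\ex b(\psi)=\log P-\log\lambda^U-\KL(\psi\|\pi).
\end{equation}
Let $K_v(\cdot\mid\ph)$ be the distribution under $\pi$ of the image of $v$, given that all other vertices are mapped as in $\ph$. It depends only on the restriction of $\ph$ to $N_H(v)$.

\begin{lemma}\label{lem:gibbs}
There is $\lambda$ such that $\pi$ is balanced and $h_\beta(H,G)=\log P-\log\lambda^U$. Moreover, $\lambda_x\leq B\lambda_y$ and $\frac1{Bn}\leq K_v(x\mid\ph)\leq\frac Bn$ for all $x,y,v,\ph$.
\end{lemma}
\begin{proof}
The uniform distribution on all maps is balanced and $-p\log p$ has infinite slope at~$0$. Thus a maximiser in the definition of $h_\beta$ has full support. By the method of Lagrange multipliers it equals $\pi$ for some $\lambda$, and \eqref{eq:gibbs} gives the value of $h_\beta$. Rescale $\lambda$ so that $\sum_x\lambda_x=1$. As $v$ lies in at most $\Delta$ edges, $K_v(x\mid\ph)$ is within a factor $e^{\beta\Delta}$ of $\lambda_x$. Averaging over $\ph\sim\pi$ and $v\in V$ shows that $\frac1n$ is within a factor $e^{\beta\Delta}$ of $\lambda_x$ as well.
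\end{proof}

From now on, $\lambda$ and $\pi$ are as in Lemma~\ref{lem:gibbs}. We begin with the upper bound, which does not require $H$ to be separable.

\begin{lemma}\label{lem:upper}
If $n$ is sufficiently large and $B\leq n^{1/10}$, then $\log Z_\beta(H,G)\leq h_\beta(H,G)-n+n^{4/5}$.
\end{lemma}
\begin{proof}
Let $p$ be the probability that $\ph\sim\pi$ is bijective. Then $Z_\beta(H,G)=pP/\lambda^U=pe^{h_\beta(H,G)}$. Let $\mathcal F$ be the set of all distributions $K_v(\cdot\mid\ph)$, so that $|\mathcal F|\leq n^{\Delta+1}$ and $\Delta\leq\log n$. Call an ordering $x_1,\ldots,x_n$ of $U$ \emph{even} if
\[
 f(\{x_j,\ldots,x_n\})\leq\frac{n-j+1}n+n^{-1/4}\qquad\text{for all $f\in\mathcal F$ and all $j$.}
\]
By Lemma~\ref{lem:hoeffding}, a random ordering violates a given one of these inequalities with probability at most $\exp(-2n^{1/2}/B^2)$. Hence at least half of all orderings are even. By averaging, there is an ordering $v_1,\ldots,v_n$ of $V$ such that $\ph(v_1),\ldots,\ph(v_n)$ is an even ordering of $U$ with probability at least $p/2$.

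Given $\ph(v_1),\ldots,\ph(v_{j-1})$, the distribution of $\ph(v_j)$ is a convex combination of members of~$\mathcal F$. If these $j-1$ vertices form an initial segment of an even ordering, then $\ph(v_j)$ thus differs from all of them with probability at most $\frac{n-j+1}n+n^{-1/4}$. Therefore
\[
 \frac p2\leq\prod_{i=1}^n\Big(\frac in+n^{-1/4}\Big)\leq\frac{n!}{n^n}\exp\Big(n^{3/4}\sum_{i=1}^n\frac1i\Big),
\]
and the claim follows from Stirling's formula.
\end{proof}

The next lemma is the key step towards the lower bound. Note that the set $A$ is arbitrary.

\begin{lemma}\label{lem:delete}
Let $C\subseteq V$ be a union of components of $H$ and let $A\subseteq U$, where $|A|=|C|=a\leq n/B^5$. Then
\[
 h_\beta(H-C,G-A)\geq h_\beta(H,G)+\log\frac{\lambda^A}{P_C}-a-\frac{B^{10}a^2}n.
\]
\end{lemma}
\begin{proof}
Let $V':=V\setminus C$ and $U':=U\setminus A$, and let $\pi'$ be the marginal of $\pi$ on $V'$. As in \eqref{eq:gibbs}, every balanced $\psi\colon V'\to U'$ satisfies
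\[
 \Ent(\psi)-\beta\,\ex b(\psi)=\log\frac P{P_C}-\log\lambda^{U'}-\KL(\psi\|\pi')=h_\beta(H,G)+\log\frac{\lambda^A}{P_C}-\KL(\psi\|\pi').
\]
So it suffices to find such a $\psi$ with $\KL(\psi\|\pi')\leq a+B^{10}a^2/n$. We sample from $\pi'$, move all vertices out of $A$, and restore the balance on an independent set.

Let $\tau:=Ba/n$, so that $K_v(A\mid\ph)\leq\tau\leq\frac12$ for all $v,\ph$. Let $K'_v(\cdot\mid\ph)$ be $K_v(\cdot\mid\ph)$ conditioned on $U'$. Fix an independent set $I\subseteq V'$ with $|I|\geq|V'|/(\Delta+1)\geq n/B$. Sample $\ph_0\sim\pi'$ and treat the vertices $v\in V'\setminus I$ one by one. If the image of $v$ lies in $A$, replace it by a sample from $K'_v(\cdot\mid\ph)$, where $\ph$ is the current map. Call the resulting map $\ph_1$. For every $v\in V'$,
\begin{equation}\label{eq:unchanged}
 \pr[\text{some neighbour of $v$ is moved}]\leq\Delta\tau.
\end{equation}

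For $x\in U'$, define
\[
 \xi(x):=1-\sum_{v\in V'\setminus I}\pr[\ph_1(v)=x]-\sum_{v\in I}\ex K'_v(x\mid\ph_1).
\]
Then $\sum_{x\in U'}\xi(x)=|U'|-|V'|=0$. We compare each summand with $\pr[\ph_0(v)=x]=\ex K_v(x\mid\ph_0)$. For $v\notin I$ the difference is at most $2\tau B/n$. For $v\in I$ it is at most $(\Delta+2)\tau B/n$, by \eqref{eq:unchanged} and since $|K'_v(x\mid\ph)-K_v(x\mid\ph)|\leq2\tau B/n$. As $\pi$ is balanced and $|C|=a$, we also have $\sum_{v\in V'}\pr[\ph_0(v)=x]=1\pm\tau$. Thus $|\xi(x)|\leq(\Delta+3)B\tau\leq B^3a/n$, and
\begin{equation}\label{eq:xi}
 \frac{|\xi(x)|}{|I|}\leq\frac{B^4a}{n^2}\leq\frac1{Bn}\leq K'_v(x\mid\ph_1).
\end{equation}
Hence $K''_v:=K'_v(\cdot\mid\ph_1)+\xi/|I|$ is a probability distribution on $U'$. Obtain $\psi$ from $\ph_1$ by resampling the image of each $v\in I$ independently from $K''_v$. By the definition of $\xi$, the map $\psi\colon V'\to U'$ is balanced.

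It remains to bound $\KL(\psi\|\pi')$. Let $g_v(\ph):=-\log(1-K_v(A\mid\ph))$, which does not depend on $\ph(v)$. For $v\notin I$, let $T_v$ be the random operation performed at $v$. The distribution $\pi'T_v$ is supported on the maps with $\ph(v)\notin A$, where it equals $e^{g_v(\ph)}\pi'(\ph)$. So every distribution $\rho$ satisfies
\[
 \KL(\rho T_v\|\pi')=\KL(\rho T_v\|\pi'T_v)+\ex_\rho g_v\leq\KL(\rho\|\pi')+\ex_\rho g_v.
\]
Under $\pi'$, the images of the vertices $v\in I$ are independent given all other images and have distributions $K_v$. By the chain rule, the final resampling thus increases the divergence by at most $\sum_{v\in I}\ex\KL(K''_v\|K_v(\cdot\mid\ph_1))$. By \eqref{eq:xi},
\[
 \KL(K''_v\|K_v(\cdot\mid\ph_1))=g_v(\ph_1)+\KL(K''_v\|K'_v(\cdot\mid\ph_1))\leq g_v(\ph_1)+\frac{B^9a^2}{n^2}.
\]
Altogether $\KL(\psi\|\pi')\leq\sum_{v\in V'}\ex g_v+B^9a^2/n$, where $g_v$ is evaluated at the map that is current when $v$ is treated. Using $-\log(1-s)\leq s+s^2$ for $0\leq s\leq\frac12$ and \eqref{eq:unchanged}, we obtain
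\[
 \ex g_v\leq\pr[\ph_0(v)\in A]+(\Delta+1)\tau^2 .
\]
The probabilities on the right sum to at most $a$, because $\pi$ is balanced. As $(\Delta+1)\tau^2n\leq B^3a^2/n$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:lower}
If all components of $H$ have at most $L$ vertices, then
\[
 \log Z_\beta(H,G)\geq h_\beta(H,G)-n-\frac nB-B^{13}L.
\]
\end{theorem}
\begin{proof}
We use induction on $n$. If $n\leq B^{12}L$, then $Z_\beta(H,G)\geq n!\,e^{-\beta\Delta n}\geq\exp(n\log n-n-B^{13}L)$, which suffices. Otherwise let $C$ be a component of $H$ and let $a:=|C|<n/B^{12}$. We have
\[
 Z_\beta(H,G)=\sum_{\psi\colon C\to U\text{ injective}}e^{-\beta b(\psi)}Z_\beta(H-C,G-\psi(C)).
\]
By the induction hypothesis and Lemma~\ref{lem:delete}, this is at least
\[
 \exp\Big(h_\beta(H,G)-n-\frac{n-a}B-B^{13}L-\frac{B^{10}a^2}n\Big)\sum_{\psi\text{ injective}}\frac{e^{-\beta b(\psi)}\lambda^\psi}{P_C}.
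\]
The last sum is the probability that $\ph\sim\pi$ is injective on $C$. By Lemma~\ref{lem:gibbs}, it is at least $(1-Ba/n)^a\geq e^{-2Ba^2/n}$. Since $(B^{10}+2B)a^2/n\leq a/B$, we are done.
\end{proof}

We use Theorem~\ref{thm:lower} in the following form.

\begin{cor}\label{cor:few}
Suppose all components of $H$ have at most $n/B^{14}$ vertices and $h_\beta(H,G)\geq n\log n-cn$. Then at least $\exp(h_\beta(H,G)-n-3n/B)$ bijections $V\to U$ break at most $(c+3)n/\beta$ edges.
\end{cor}
\begin{proof}
We have $Z_\beta(H,G)\geq\exp(h_\beta(H,G)-n-2n/B)\geq n^ne^{-(c+2)n}$. The bijections that break more than $(c+3)n/\beta$ edges contribute at most $n^ne^{-(c+3)n}\leq\frac12Z_\beta(H,G)$ to this sum. Every other bijection contributes at most $1$.
\end{proof}

\section{Fractional embeddings with large entropy}\label{sec:fractional}

In this section we verify the entropy assumption of Corollary~\ref{cor:few} under our degree conditions. Separability plays no role here.

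\begin{lemma}\label{lem:entropy}
If $H$ and $G$ satisfy {\normalfont(a)} or {\normalfont(b)} in Theorem~\ref{thm:main}, then $h_\beta(H,G)\geq n\log(\eps n)$ for all $\beta\geq1$.
\end{lemma}
\begin{proof}
Suppose first that (a) holds. Following a degeneracy ordering, we construct a random homomorphism under which the image of every vertex is uniform on $U$. Let $v$ be the next vertex and let $p$ be the distribution of the tuple $\mathbf z$ of images of its earlier neighbours. Call $y\in U$ \emph{compatible} with $\mathbf z$ if mapping $v$ to $y$ breaks no edge to these neighbours. Every $\mathbf z$ is compatible with at least $(\frac12+\eps)n$ vertices. Since the at most $d$ entries of $\mathbf z$ are uniform, a union bound shows that every $y$ is compatible with $\mathbf z\sim p$ with probability at least $\frac12+\eps$.

Consider the network with an arc of capacity $p(\mathbf z)$ from the source to each $\mathbf z$, an arc of capacity $p(\mathbf z)/(\eps n)$ from $\mathbf z$ to each compatible $y$, and an arc of capacity $1/n$ from each $y$ to the sink. Take a cut, let $X$ be the set of tuples on the source side and let $Y$ be the set of vertices on the sink side. Its capacity is $(1-p(X))+(1-|Y|/n)+c$, where $c$ is the capacity from $X$ to $Y$. If $p(X)\geq\frac12$, then $c\geq|Y|/n$, and if $|Y|\geq\frac n2$, then $c\geq p(X)$. So every cut has capacity at least~$1$ and there is a flow $f$ of value $1$. We map $v$ to $y$ with probability $f(\mathbf z,y)/p(\mathbf z)\leq1/(\eps n)$. Then the image of $v$ is uniform. In the end we obtain a fractional embedding in which every outcome has probability at most $(\eps n)^{-n}$, as required.

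Now suppose that (b) holds. Let $\lambda$ be as in Lemma~\ref{lem:gibbs} and label $U$ so that $\lambda_1\geq\ldots\geq\lambda_n$. For $0\leq j\leq d$, let $\log g_j$ be the average of $\log\lambda_{\lceil s\rceil}$ over the real interval $\frac{jn}{d+1}<s\leq\frac{(j+1)n}{d+1}$. Then $g_0\geq\ldots\geq g_d$ and $\frac n{d+1}\sum_j\log g_j=\log\lambda^U$.

Given an ordering of $V$, let $j(v)$ be the number of earlier neighbours of $v$, and build a homomorphism vertex by vertex. If $j:=j(v)\geq1$, then at least $\eps n$ of the first $\lceil\frac{jn}{d+1}\rceil$ vertices of $U$ are possible images of $v$, and each of them has weight at least $g_j$. If $j(v)=0$, then all vertices are possible images, and their total weight is at least $\frac n{d+1}g_0\geq\eps ng_0$ by Jensen's inequality. Hence $P\geq\prod_{v}\eps ng_{j(v)}$. In a random ordering, $j(v)$ is uniform on $\{0,\ldots,\deg_H(v)\}$, and so $\ex\log g_{j(v)}\geq\frac1n\log\lambda^U$. Thus $P\geq(\eps n)^n\lambda^U$, and Lemma~\ref{lem:gibbs} completes the proof.
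\end{proof}

\section{Counting embeddings}\label{sec:counting}

Most of this section is devoted to the following lower bound, from which we deduce Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:hard}
Under the assumptions of Theorem~\ref{thm:main} and with $\beta:=\sqrt t$, we have
\[
 \log\emb(H,G)\geq h_\beta(H,G)-n-\tfrac12\eps n.
\]
\end{theorem}

\subsection{The reservoir}
Choose $\mu,\nu$ and $r\in\mathbb N$ such that
\[
 \tfrac1t\ll\gamma\ll\tfrac1r\ll\nu\ll\mu\ll\eps,\tfrac1d.
\]
Let $\Delta:=t^\gamma$, $B:=e^{2\beta\Delta}$ and $L:=n/e^t$. Then $B^{20}\leq e^t\leq n^{1/t}$, and in particular $L\geq\sqrt n$. Let $E_0$ be a set of at most $n/t$ edges such that all components of $H^*:=H-E_0$ have at most $L$ vertices. By merging components greedily, we partition $V$ into \emph{groups}, each of which is a union of components of $H^*$ and has between $L$ and $3L$ vertices. Fix an ordering of $V$ in which every vertex has at most $d$ earlier neighbours in $H$.

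Let $\kappa:=2d$ in case (a) and $\kappa:=d+1$ in case (b). A \emph{constraint} is a set of the form $N_G^+(z)$ or $N_G^-(z)$ with $z\in U$. A set $S\subseteq U$ is \emph{$\eta$-typical} if every constraint contains at least $(1-\frac1\kappa+\eta)|S|$ of its vertices. In this case any $\kappa$ constraints have at least $\eta|S|$ common vertices in $S$. By assumption, $U$ is $\eps$-typical.

We first set aside a typical part of $G$, together with a part of $H$, at a small cost in entropy.

\begin{lemma}\label{lem:reservoir}
There are distinct groups $C_1,\ldots,C_k$ and disjoint $\frac{3\eps}4$-typical sets $A_1,\ldots,A_k\subseteq U$ with $|A_i|=|C_i|$ such that $V_R:=\bigcup_iC_i$ and $R:=\bigcup_iA_i$ satisfy $\mu n\leq|R|\leq2\mu n$ and
\[
 h_\beta(H^*-V_R,G-R)\geq h_\beta(H,G)-|R|(\log n+3).
\]
\end{lemma}
\begin{proof}
Recall that $h_\beta(H^*,G)\geq h_\beta(H,G)$. We choose the pairs $(C_i,A_i)$ one by one until $|R|\geq\mu n$. Let $H'\subseteq H^*$ and $G'\subseteq G$ be what remains before some step, let $n'\geq(1-\mu)n$ be their order, and apply Lemma~\ref{lem:gibbs} to them. As $P$ is the product of $P_C$ over the remaining groups $C$, one of these satisfies $\log P_C\leq\frac a{n'}\log P$, where $a:=|C|$.

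The set $V(G')$ is $\frac{7\eps}8$-typical, we have $a\geq\sqrt n$, and the numbers $\log\lambda_x$ lie in an interval of length $\log B\leq\log n$. By Lemma~\ref{lem:hoeffding}, a random set $A\subseteq V(G')$ of size $a$ is therefore, with positive probability, $\frac{3\eps}4$-typical and satisfies $\log\lambda^A\geq\frac a{n'}\log\lambda^{V(G')}-a$. As $B^{10}a\leq n'$, Lemma~\ref{lem:delete} gives
\[
 h_\beta(H'-C,G'-A)\geq h_\beta(H',G')-\frac a{n'}h_\beta(H',G')-3a\geq h_\beta(H',G')-a(\log n+3).\qedhere
\]
\end{proof}

Let $Q$ be a union of some of the sets $A_i$ with $\nu n\leq q:=|Q|\leq2\nu n$. Both $R$ and $Q$ are $\frac{3\eps}4$-typical. Let $Y$ consist of the last $q$ vertices of $V$. Let $V_0$ be a union of some of the groups $C_i$ with $\mu^2n\leq|V_0|\leq2\mu^2n$, and partition $V\setminus Y$ into
\[
 V_1:=V_0\setminus Y,\qquad V_2:=V_R\setminus(V_0\cup Y),\qquad V_3:=V\setminus(V_R\cup Y).
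\]
All edges of $H$ between two of these three sets lie in $E_0$.

\subsection{Absorbers}
At least half of the vertices of $H[V_0]$ have degree at most $4d$ in $H[V_0]$. Among these we discard the ends of edges in $E_0$, the vertices in $Y$ and their neighbours. As $Y$ is a final segment of the ordering, we discard at most $2n/t+(d+1)q$ vertices. The others contain an independent set $W$ with $|W|\geq\mu^2n/(20d)$, whose elements we call \emph{absorbers}. Every absorber has at most $4d$ neighbours in $H$, and they all lie in $V_1$.

A \emph{target} is an intersection of at most $d$ constraints, where the empty intersection is $U$. Let $\ph$ be a map whose domain contains $V_1$. An absorber $w$ is \emph{good} for a vertex $x\in U$ and a target $X$ if $\ph(w)\in X$ and no edge at $w$ is broken after changing the image of $w$ to $x$. We call $\ph$ \emph{$s$-rich} if for every pair $(x,X)$ at least $s$ absorbers are good.

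\begin{lemma}\label{lem:rich}
At least $(\mu^2n)^{|V_1|}$ embeddings of $H[V_1]$ into $G[R\setminus Q]$ are $3\mu^3n$-rich.
\end{lemma}
\begin{proof}
We embed the vertices one by one, each to a uniformly random unused vertex of $R\setminus Q$ that breaks no edge to the vertices already embedded. In case (a) we follow our ordering, and in case (b) we embed the absorbers first. At all times, any $\kappa$ constraints contain at least $\frac{3\eps}4|R|-q-|V_1|\geq\frac\eps2|R|$ common unused vertices of $R\setminus Q$. So the process runs to completion and every outcome has probability at most $(\frac\eps2|R|)^{-|V_1|}$. It suffices to show that the outcome is $3\mu^3n$-rich with probability at least $\frac12$.

Fix $(x,X)$. An absorber $w$ is good if $w$ is mapped into $X$ and each neighbour of $w$ is mapped into the appropriate one of $N_G^+(x)$ and $N_G^-(x)$. Together with the constraints from vertices embedded before, this gives at most $d+1\leq\kappa$ constraints for a neighbour of $w$. For $w$ itself it gives at most $2d$ constraints in case (a) and at most $d$ in case (b). Hence each of these at most $4d+1$ steps succeeds with probability at least $\frac\eps2$, whatever happened before.

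Partition $W$ into at most $\Delta^2+1$ classes such that the absorbers in a class have disjoint closed neighbourhoods. In a class of size $s$, the number of good absorbers stochastically dominates a binomial variable with parameters $s$ and $c:=(\eps/2)^{4d+1}$. If $s\geq\sqrt n$, it is less than $cs/2$ with probability at most $\exp(-c^2\sqrt n/2)$ by Lemma~\ref{lem:hoeffding}. There are at most $n(2n+1)^d$ pairs $(x,X)$. By a union bound, with probability at least $\frac12$ every pair has at least $\frac c2(|W|-(\Delta^2+1)\sqrt n)\geq3\mu^3n$ good absorbers.
\end{proof}

Let $\cA$ be the set of $3\mu^3n$-rich bijections $V\setminus Y\to U\setminus Q$ that break at most $3n/t^{1/3}$ edges of~$H$.

\begin{lemma}\label{lem:A}
We have $|\cA|\geq n^{-q}\exp(h_\beta(H,G)-n-\sqrt\mu\,n)$.
\end{lemma}
\begin{proof}
We choose the images of $V_3$, $V_1$ and $V_2$ in turn. By Lemmas~\ref{lem:entropy} and~\ref{lem:reservoir}, we may apply Corollary~\ref{cor:few} to $H^*-V_R$ and $G-R$ with $c:=2\log\frac1\eps+1$. It gives at least $n^{-|R|}\exp(h_\beta(H,G)-n-6\mu n)$ bijections $V\setminus V_R\to U\setminus R$ that break at most $n/t^{1/3}$ edges of $H^*$. At most $n^{|Y\setminus V_R|}$ of them agree on $V_3$. Since $|R|+|Y\setminus V_R|=q+|V_1|+|V_2|$, we obtain at least
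\[
 n^{-q-|V_1|-|V_2|}\exp(h_\beta(H,G)-n-6\mu n)
\]
injections $V_3\to U\setminus R$. Fix one of them and one of the embeddings from Lemma~\ref{lem:rich}.

Let $F$ be the set of unused vertices in $U\setminus Q$. Then $|F|=|V_2|$ and $|F\triangle R|\leq|V_1|+2q\leq3\mu|R|$. So $F$ is $\frac\eps2$-typical and $|F|\geq\mu n/2$. Lemma~\ref{lem:entropy} yields $h_\beta(H^*[V_2],G[F])\geq|F|\log(\eps|F|/2)$. By Corollary~\ref{cor:few}, at least $(\mu^2n)^{|V_2|}$ bijections $V_2\to F$ break at most $n/t^{1/3}$ edges of $H^*$.

As $|E_0|\leq n/t$, the three maps together form an element of $\cA$. The lemma follows by multiplying the three bounds and using $|V_1|+|V_2|\leq2\mu n$.
\end{proof}

\subsection{Repairing broken edges}
Let $\cB_0$ be the set of $2\mu^3n$-rich embeddings of $H-Y$ into $G$.

\begin{lemma}\label{lem:repair}
We have $|\cB_0|\geq\frac12|\cA|$.
\end{lemma}
\begin{proof}
Given $\sigma\in\cA$, we go through $V\setminus Y$ in our ordering. If an edge between the current vertex $v$ and an earlier neighbour is broken, we \emph{move} $v$ to an unused vertex of $Q$. In case (a) we choose it uniformly among those for which no edge between $v$ and an earlier neighbour is broken. In case (b) we choose it uniformly among those for which no edge at $v$ is broken. We abort as soon as $\lfloor\eps q/4\rfloor$ vertices have been moved. If we do not abort, the result is an embedding of $H-Y$.

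As $Q$ is $\frac{3\eps}4$-typical, each move has at least $q/2$ options in case (a) and at least $\eps q/2$ options in case (b). In case (a), at most $(\frac1{2d}-\frac{3\eps}4)q$ options break the edge to a given later neighbour, and in case (b) none does. In both cases, a move breaks the edge to a given later neighbour with probability at most $(1-\eps)/d$.

Let $S$ be the set of ends of edges broken by $\sigma$ and let $p_v$ be the probability that $v$ is moved. A vertex $v\notin S$ is only moved if the move of an earlier neighbour breaks the edge to $v$. Hence
\[
 p_v\leq\frac{1-\eps}d\sum_up_u\qquad\text{for }v\notin S,
\]
where $u$ ranges over the at most $d$ earlier neighbours of $v$. By induction on $j$, we have $p_v\leq(1-\eps)^j$ whenever $v$ has distance at least $j$ from $S$. At most $|S|(\Delta+1)^r\leq n/t^{1/4}$ vertices have distance at most $r$ from $S$. Call a vertex \emph{affected} if it is moved or if it is an absorber with a moved neighbour. The expected number of affected vertices is at most
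\[
 n/t^{1/4}+(4d+1)(1-\eps)^rn\leq\nu^2n.
\]
So with probability at least $\frac12$, at most $2\nu^2n$ vertices are affected. Then we do not abort and the result lies in $\cB_0$.

Now fix $\ph\in\cB_0$ and let $M:=\ph^{-1}(Q)$. If the process turns $\sigma$ into $\ph$, then $M$ is the set of moved vertices. Thus $|M|\leq\eps q/4$, and $\sigma$ is one of at most $|M|!$ bijections that agree with $\ph$ outside $M$. Each of them is turned into $\ph$ with probability at most $(\eps q/2)^{-|M|}$, and so these probabilities sum to at most $1$. Summing over $\ph\in\cB_0$ gives $\frac12|\cA|\leq|\cB_0|$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $y_1,\ldots,y_q$ be the vertices of $Y$ in our ordering. Let $\cB_j$ be the set of $(2\mu^3n-j)$-rich embeddings of $H-\{y_{j+1},\ldots,y_q\}$ into $G$. Suppose $j<q$ and $\ph\in\cB_j$. The at most $d$ earlier neighbours of $y_{j+1}$ determine a target $X$ of possible images for $y_{j+1}$. Choose one of the $q-j$ unused vertices $x$ and one of the at least $\mu^3n$ absorbers $w$ that are good for $(x,X)$. Map $y_{j+1}$ to $\ph(w)$ and $w$ to $x$.

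No absorber has a neighbour in $W\cup Y$. So we obtain an embedding, and every absorber other than $w$ stays good for the same pairs. Thus the new embedding lies in $\cB_{j+1}$. Together with $w$, it determines $\ph$ and $x$. Hence $|\cB_{j+1}|\geq\mu^3(q-j)|\cB_j|$, and
\[
 \emb(H,G)\geq\mu^{3q}q!\,|\cB_0|\geq(\mu^3\nu n/e)^q|\cB_0|\geq e^{-\mu n}n^q|\cB_0|,
\]
as $\nu\ll\mu$. The theorem follows from Lemmas~\ref{lem:A} and~\ref{lem:repair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta:=\sqrt t$. Since $\emb\leq Z_\beta$, Lemma~\ref{lem:upper} and Theorem~\ref{thm:hard} give
\begin{equation}\label{eq:softformula}
 \log\emb(H,G)=h_\beta(H,G)-n\pm\tfrac12\eps n.
\end{equation}
As $h\leq h_\beta$, it remains to show that $h_\beta(H,G)\leq h(H,G)+\frac12\eps n$.

For $m\in\mathbb N$, let $H_m$ be the disjoint union of $m$ copies of $H$. Let $G_m$ be the digraph on $U\times\{1,\ldots,m\}$ in which $(x,i)(y,j)$ is an edge if and only if $xy\in E(G)$. The pair $(H_m,G_m)$ satisfies the assumptions of Theorem~\ref{thm:main} with the same $t$. Taking $m$ independent copies of $\pi$, with independent uniform second coordinates, shows that $h_\beta(H_m,G_m)\geq mh_\beta(H,G)+mn\log m$. So Theorem~\ref{thm:hard} yields
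\[
 \log\emb(H_m,G_m)\geq m\big(h_\beta(H,G)+n\log m-n-\tfrac12\eps n\big).
\]
On the other hand, the first coordinates of a uniformly random embedding of $H_m$ into $G_m$ form homomorphisms $\ph_1,\ldots,\ph_m\colon H\to G$ which together use every vertex exactly $m$ times. Every such tuple arises from $(m!)^n$ embeddings. If $J\in\{1,\ldots,m\}$ is uniform and independent of the embedding, then $\ph_J$ is a fractional embedding. By subadditivity and concavity of entropy,
\[
 \log\emb(H_m,G_m)\leq n\log m!+m\Ent(\ph_J)\leq n\log m!+mh(H,G).
\]
We compare the two bounds, divide by $m$ and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $t:=\sqrt{\log n}$. Root $T$ and repeatedly cut off a minimal subtree that consists of a vertex and all its remaining descendants and has at least $t$ vertices. This deletes at most $n/t$ edges and leaves components of order at most $2\Delta(T)t\leq n/e^t$. So Theorem~\ref{thm:main}(a) applies with $d=1$ and with $2\gamma$ in place of $\gamma$.

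By \eqref{eq:softformula}, the algorithm only needs to find $h_\beta(T,G)$ up to an additive error of $1$. By \eqref{eq:gibbs} and Lemma~\ref{lem:gibbs}, this number is the minimum of $\log P-\log\lambda^U$ over all $\lambda$ with $1\leq\lambda_x\leq B$. The objective is convex in the variables $\log\lambda_x$ and its partial derivatives are bounded by $n$. As $T$ is a tree, the objective and its gradient can be evaluated by dynamic programming. Hence projected gradient descent finds the minimum to this accuracy in polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
As we may decrease $\eps$ arbitrarily, it suffices to check that $H$ is $t$-separable for a suitable $t$. In (i), let $t$ be a large constant and cut a bandwidth ordering into at most $2e^t$ intervals of length at most $n/e^t$. Only $o(n)$ edges join distinct intervals.

In (ii), let $t:=\sqrt{\log n}$. By the separator theorem of Alon, Seymour and Thomas~\cite{AST}, every subgraph of $H$ of order $m$ can be split into components of order at most $2m/3$ by deleting $O(\sqrt m)$ vertices. After $O(te^t)$ applications all components have at most $n/e^t$ vertices. The deleted vertices lie in at most $n^{1/2+o(1)}$ edges.
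\end{proof}

\section{Two constructions for trees}\label{sec:examples}

\subsection{Trees with too many copies}
The \emph{comb} on $n$ vertices arises from a path on $n/2$ vertices by attaching a leaf to each vertex. It disproves the conjecture of Joos and Schrodt.

\begin{prop}\label{prop:comb}
Let $n$ be a large multiple of $12$ and let $T$ be the comb on $n$ vertices. There is a graph $G$ on $n$ vertices with $\delta(G)=2n/3$ and $\emb(T,G)\geq e^{h(G)-n+n/50}$.
\end{prop}
\begin{proof}
Obtain $G$ from $K_n$ by deleting all edges inside a set $A$ of size $n/3$. By concavity and symmetry, $h(G)$ is attained by giving weight $\frac3{2n}$ to the edges into and out of $A$ and weight $\frac12(\frac{2n}3-1)^{-1}$ to all others. Thus
\[
 e^{h(G)-n}=(n/3)!\,(2n/3)!\,4^{n/3}e^{o(n)}.
\]
On the other hand, $\emb(T,G)$ equals $(n/3)!\,(2n/3)!$ times the number of independent sets of size $n/3$ in $T$. By choosing $n/12$ pairwise non-adjacent vertices of the path and then $n/4$ leaves not attached to them, we find at least $\binom{5n/12}{n/12}\binom{5n/12}{n/4}\geq e^{0.488n}$ such sets. But $4^{n/3}\leq e^{0.463n}$.
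\end{proof}

\subsection{Trees with larger degrees}
For Theorem~\ref{thm:sharp} we construct a tree in which the position of a few vertices influences a constant fraction of all leaves. We may assume that $\gamma\leq1$. Let $k:=\lceil2/\gamma\rceil$, let $F$ be a graph on $m$ vertices with $m\to\infty$, and let $D$ be the largest multiple of $20$ with $D\leq\frac1{10}(\log m)^\gamma$.

Every non-leaf of $T$ has a \emph{level} in $\{0,\ldots,k\}$ and a \emph{colour} in $\{0,1,2\}$. We start with a path of $3m$ \emph{roots} of level $k$, consisting of $m$ consecutive vertices of each colour. A vertex of level $j\geq2$ and colour $a$ gets $D$ children of level $j-1$ in each colour $b\neq a$. A vertex of level $1$ and colour $a$ gets $2^{2-b}D$ children of level $0$ in each colour $b\neq a$. The vertices of level $0$ are called \emph{hubs}, and a hub of colour $b$ gets $2^bD$ leaves. For each colour, the hubs of this colour carry $N:=8mD^2(2D)^{k-1}$ leaves in total. Thus $n:=|V(T)|=3N+o(N)$ and $m=o(n/\log n)$, and $\Delta(T)\leq6D+2\leq(\log n)^\gamma$.

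The graph $G$ has three classes $U_a=R_a\cup X_a\cup S_a\cup M_a$ with $a\in\{0,1,2\}$. Here $|R_a|$, $|X_a|$ and $|S_a|$ are the numbers of vertices of colour $a$ with level $k$, with level in $\{1,\ldots,k-1\}$ and with level $0$, respectively, and $|M_a|=N$. The only edges inside $U_a$ form a copy of $F$ on $R_a$. Let $(p_0,p_1,p_2):=(0.9,0.95,1)$. For all $a\neq b$, we join
\begin{itemize}
\item $U_a\setminus M_a$ completely to $U_b\setminus M_b$,
\item $S_a$ to $M_b$ by a biregular bipartite graph of density $p_a$,
\item $M_a$ to $M_b$ by a regular bipartite graph of density $0.8$, and
\item each vertex of $R_a\cup X_a$ to $0.8N$ vertices of $M_b$.
\end{itemize}
This is possible since $|S_a|$ and $N$ are multiples of $20$. The vertices in $S_a$ have degree $2p_aN+o(n)$ and all others have degree $1.6N+o(n)$. In particular, $\delta(G)\geq0.53n$. Define
\[
 \Phi:=(n-3N)\log n+N\sum_{a=0}^2\log(2p_aN).
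\]
A \emph{linear forest} is a union of vertex-disjoint paths.

\begin{lemma}\label{lem:gadget}
For every $\eta>0$ there is $c=c(\gamma,\eta)>0$ such that the following holds.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $F$ is a perfect matching, then $h(T,G)\geq\Phi-o(n)$.
\item If $F$ has a Hamilton path, then $\log\emb(T,G)\geq\Phi-n-o(n)$.
\item If every linear forest in $F$ has at most $(1-\eta)m$ edges, then $\log\emb(T,G)\leq\Phi-n-cn+o(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), choose for each colour $a$ a uniformly random ordered edge of $G[R_a]$ and map the roots of colour $a$ alternately to its ends. Map the hubs and the other non-leaves of colour $a$ independently and uniformly into $S_a$ and $X_a$, respectively. Map each leaf of a hub of colour $a$ uniformly to one of the $2p_aN$ neighbours of the image of this hub in $M_0\cup M_1\cup M_2$. By biregularity, this is a fractional embedding. Its entropy is $\Phi-o(n)$, because $m\log n=o(n)$ and $s\log s=s\log n-o(n)$ for $s=o(n)$.

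For (ii), map the roots along Hamilton paths of the graphs $G[R_a]$ and the other non-leaves bijectively to the corresponding sets $S_a$ and $X_a$. There are $n^{n-3N}e^{-o(n)}$ ways to do so. Consider the $3N\times3N$ matrix with an entry $1/(2p_aN)$ for every leaf of a hub of colour $a$ and every possible image of this leaf, and zeros elsewhere. It is doubly stochastic, so its permanent is at least $(3N)!/(3N)^{3N}\geq e^{-n}$ by the theorem of Egorychev and Falikman~\cite{Ego,Fal}. Hence there are at least $e^{-n}\prod_a(2p_aN)^N$ ways to embed the leaves.

For (iii), let $\ph$ be an embedding of the non-leaves. Call a vertex of colour $a$ \emph{misplaced} if its image is not in $U_a$, and let $s_j$ be the number of misplaced vertices of level $j$. The edges between roots of colour $0$ that are not misplaced are mapped to a linear forest in $G[R_0]$. Thus $m-1-2s_k\leq(1-\eta)m$ and so $s_k\geq\eta m/3$. If a misplaced vertex of level $j\geq1$ is mapped into $U_b$, then each of its at least $D$ children of colour $b$ is misplaced or mapped into $R_b$. By induction, $s_{j-1}\geq Ds_j-3m\geq Ds_j/2$. Therefore $Ds_0\geq c'n$ for some $c'=c'(\gamma,\eta)>0$.

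Let $w(x):=\log(p_a/0.8)$ for $x\in S_a$ and $w(x):=0$ for all other vertices, and let $a(v)$ be the colour of $v$. Br\'egman's inequality~\cite{Bre} bounds the permanent of a $0/1$-matrix with row sums $d_i$ by $\prod_i(d_i!)^{1/d_i}$. Hence $\ph$ has at most $(1.6N)^{3N}e^{\Sigma-n+o(n)}$ extensions to the leaves, where
\[
 \Sigma:=D\sum_{v\text{ hub}}2^{a(v)}w(\ph(v)).
\]
Let $I_i$ be the set of hubs of colour at least $i$ and let $S_{\geq j}:=\bigcup_{a\geq j}S_a$. With $(\alpha_0,\alpha_1,\alpha_2):=(1,1,2)$ and $p_{-1}:=0.8$, we have
\[
 \Sigma=D\sum_{i,j=0}^2\alpha_i\log\frac{p_j}{p_{j-1}}\cdot|\ph(I_i)\cap S_{\geq j}|.
\]
All nine terms are maximal if the hubs of each colour $a$ are mapped onto $S_a$, and then $\Sigma=N\sum_a\log(p_a/0.8)$. However, the image of each misplaced hub lies in $\ph(I_i)\triangle S_{\geq i}$ for some $i$. As $|I_i|=|S_{\geq i}|$, there is $i$ such that $|\ph(I_i)\cap S_{\geq i}|$ falls short of its maximum by at least $s_0/6$. Thus $\Sigma\leq N\sum_a\log(p_a/0.8)-cn$ for some $c=c(\gamma,\eta)>0$. Since there are at most $n^{n-3N}$ choices for $\ph$, we obtain (iii).
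\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For (i), let $F$ be a perfect matching and apply Lemma~\ref{lem:gadget}(i) and~(iii) with $\eta=\frac12$.

For (ii), we use the following gap version of the hardness of the travelling salesman problem with distances one and two. There is $\eta>0$ such that it is NP-hard to distinguish graphs on $m$ vertices with a Hamilton path from those in which every linear forest has at most $(1-\eta)m$ edges. This comes from the PCP theorem~\cite{ALMSS} and the reduction in~\cite{PY}; see~\cite{KMR}. We can construct $T$ and $G$ from $F$ in polynomial time. By Lemma~\ref{lem:gadget}(ii) and~(iii), an approximation of $\emb(T,G)$ within a factor $e^{cn/3}$ distinguishes the two cases.
\end{proof}

\section{Conclusion}

For a wide class of spanning graphs $H$, the number of embeddings into a digraph $G$ with large minimum semidegree is $e^{h(H,G)-n+o(n)}$. For trees, this holds at the threshold for existence and up to maximum degree $(\log n)^{o(1)}$, and it fails for every fixed power of $\log n$.

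The weighted formula in Section~\ref{sec:weighted} needs no assumption on $G$, so the minimum degree only enters when we pass to embeddings. It would be interesting to know whether $\delta(G)\geq(\frac d{d+1}+o(1))n$ suffices in Theorem~\ref{thm:main}(a) for undirected graphs. This would count powers of Hamilton paths at the P\'osa--Seymour threshold. Our proof does not give this, one reason being that the errors in Lemma~\ref{lem:repair} need no longer die out. We also do not know whether separability is needed in Theorem~\ref{thm:main}(b).

\end{document}
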